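# Data Privacy Under Many $\rho$-Recoverable Query Responses: Exact Asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A user answers a query about a function of finite-valued data $n$ times, independently given the data, and each answer must be correct with probability at least $\rho$. Privacy is the error probability of the querier's best estimate of the data. Nageswaran and Narayan bounded the maximum privacy $\pi_n(\rho)$, but for $\rho\le 0.5$ even its limit in $n$ was left open. For every $\rho$, every function and every data distribution, we determine the limit, the exponent of convergence, and the distance to the limit up to a factor $1+o(1)$. When $\rho>0.5$ and the function takes an even number of values, we determine $\pi_n(\rho)$ exactly for all large $n$. We also show that computing $\pi_n(\rho)$ exactly is NP-hard in general.

## I. Introduction

Suppose that a user holds a finite-valued random variable $X$ with known probability mass function (pmf), and that a querier asks $n$ times for the value $f(X)$. The responses are conditionally independent given $X$, and each must equal $f(X)$ with probability at least $\rho$. How large can the user make the querier's probability of error in estimating $X$? The maximum is called $\rho$-privacy and is denoted by $\pi_n(\rho)$.

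This model is due to Nageswaran and Narayan [1], who found $\pi_1(\rho)$ and bounded $\pi_n(\rho)$ in their Theorems 4–6. For $\rho>0.5$, their converse and their *pairing scheme* give the limit of $\pi_n(\rho)$, and the distance to it within a constant factor. For $\rho\le0.5$, their converse is just $\pi_n(\rho)\le\pi_1(\rho)$, and their *block scheme* generally falls short of it by a constant. They ask how good this converse is, and whether their schemes can be beaten by responses that depend on the pmf of $X$ or are not of the add-noise type.

We answer these questions. The block scheme is optimal in the limit (Theorem 4). Our main result, Theorem 5, gives the exact exponent of convergence and the distance to the limit up to a factor $1+o(1)$, with no restriction on $\rho$ or on the pmf. For example, if $X$ is uniform on three points, $f$ is the identity and $\rho=0.4$, then [1] gives $1/3\le\pi_n(\rho)\le 3/5$. We obtain $\pi_n(\rho)=1/3+\Theta(n^{-1/2}e^{-nE})$, with explicit $E$ and an explicit leading term. For $\rho>0.5$ and large $n$, the pairing scheme is exactly optimal if and only if $f$ takes an even number of values (Theorem 8). Lastly, no efficiently computable formula can cover all instances unless P = NP (Theorem 9).

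The main idea is that an optimal scheme must split the function values into blocks of at most $1/\rho$ values each. Within a block, the less probable values hide behind the most probable one. The blocks are then confused with each other in pairs. Hiding tolerates perturbations of order $1/n$, and these determine the leading constant.

Later work on this model treats distribution privacy [2], list privacy [3] and Gaussian data [4]. We know of no improvement of the bounds on $\pi_n(\rho)$ in [1]. A related guessing problem is studied in [5]. For repetitions of a *fixed* channel, the least Chernoff information between distinct rows is known to govern the Bayes error [6] and many leakage measures [7], [8]; this fact is also used in [1]. Chernoff information is optimized over privacy mechanisms for two hypotheses in [9], and our pairwise bounds are in the spirit of Huber's least favorable pairs [10]. In the present problem there are many hypotheses, and the channels may vary with $n$ and from one response to the next.

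Section II contains the model and three lemmas. Section III gives bounds for every $n$, and Section IV the exact asymptotics. Section V treats $\rho>0.5$, Section VI proves hardness, and Section VII lists what remains open.

## II. Preliminaries

Let $X$ take values in a finite set $\mathcal X$, with $P_X(x)>0$ for all $x$. Let $f$ map $\mathcal X$ onto $\mathcal Z=\{0,\dots,k-1\}$, $k\ge2$.

**Definition 1** ([1]). A *$\rho$-recoverable query response* is a stochastic matrix $W:\mathcal X\to\mathcal Z$ with $W(f(x)|x)\ge\rho$ for all $x$. Minimizing over $n$-tuples of such matrices, set
$$\pi_n(\rho)=1-\min_{W_1,\dots,W_n}\ \sum_{z\in\mathcal Z^n}\max_{x}P_X(x)\prod_{t=1}^nW_t(z_t|x).\tag{1}$$

Let $p_i=\max_{x\in f^{-1}(i)}P_X(x)$, labeled so that $p_0\ge\dots\ge p_{k-1}$. We call $p_i$ the *weight* of $i$. A *scheme* is an $n$-tuple of stochastic matrices $V_t:\mathcal Z\to\mathcal Z$ with $V_t(i|i)\ge\rho$. For a scheme, put
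$$\mu_i(z)=p_i\prod_{t}V_t(z_t|i),\qquad v_i=\frac1n\sum_tV_t(\cdot|i),\qquad S=\sum_z\max_i\mu_i(z).\tag{2}$$

Then $1-\pi_n(\rho)$ is the minimum of $S$ over all schemes. Indeed, restricting the maximum in (1) to one most probable point of each $f^{-1}(i)$ gives a sum of the form $S$. The restriction loses nothing when $W_t(\cdot|x)=V_t(\cdot|f(x))$, that is, for the add-noise responses of [1].

For $\rho\le1/k$ we have $\pi_n(\rho)=1-p_0$, and $\pi_n(1)=1-\sum_ip_i$. **From now on, $1/k<\rho<1$.**

Logarithms are natural. We write $N_A$ for the number of responses lying in $A\subseteq\mathcal Z$, and $N_i=N_{\{i\}}$. For nonnegative measures on a finite set, $\|\mu\|$ is the total mass, and
$$\langle\mu,\nu\rangle=\|\min(\mu,\nu)\|,\qquad H(\mu,\nu)=\|(\mu-\nu)^+\|.$$
We call $\langle\mu,\nu\rangle$ the *overlap*. For every event $D$, possibly randomized, $\langle\mu,\nu\rangle\le\mu(D^c)+\nu(D)$ and $H(\mu,\nu)\ge\mu(D)-\nu(D)$. Also,
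$$\Big\|\max_j\nu_j\Big\|\ge\sum_j\|\nu_j\|-\sum_{j<j'}\langle\nu_j,\nu_{j'}\rangle.\tag{3}$$

Let $q_x$ be the pmf of $\mathrm{Bin}(n,x)$, let $T_x(t)=\sum_{j\ge t}q_x(j)$, and let $d(\cdot\|\cdot)$ be the binary divergence. For fixed $x\in(0,1)$ and bounded $y$, uniformly in $j$,
$$\ln\frac{q_{x-y/n}(j)}{q_x(j)}=-\frac{y\,(j/n-x)}{x(1-x)}+O(1/n).\tag{4}$$

The Chernoff information of two pmfs is
$$C(u,v)=\sup_{0<\lambda<1}\Big[-\ln\sum_lu(l)^\lambda v(l)^{1-\lambda}\Big].$$
It is lower semicontinuous and obeys the data processing inequality. We also use the standard bound $\sum_l\sqrt{u(l)v(l)}\le\sqrt{1-\mathrm{TV}(u,v)^2}$, where TV is total variation distance.

**Lemma 1.** *For every scheme and $0<\lambda<1$,*
$$\langle\mu_i,\mu_j\rangle\le p_i^\lambda p_j^{1-\lambda}\Big(\sum_lv_i(l)^\lambda v_j(l)^{1-\lambda}\Big)^n.$$
*In particular, $\langle\mu_i,\mu_j\rangle\le e^{-nC(v_i,v_j)}$.*

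*Proof.* Bound $\min(\mu_i,\mu_j)$ by $\mu_i^\lambda\mu_j^{1-\lambda}$. The sum over $z$ then factors over $t$. Apply the arithmetic–geometric mean inequality to the $n$ factors, and then the concavity of $(x,y)\mapsto x^\lambda y^{1-\lambda}$. ∎

**Lemma 2.** *Let $N$ be a sum of $n$ independent indicators with mean at most $nx$, where $0\le x\le1$, and let $t\ge1$ be an integer.*

1. *$P(N\ge t)\le\binom nt x^t$.*
2. *Suppose $T_x(t)<1/4$. Then $P(N\ge t)\le T_x(t)$ if $t\ge2$, and $P(N\ge t)\le T_x(t)+T_x(t)^2$ if $t=1$.*

*Proof.* By raising the success probabilities, we may assume that the mean is $nx$. Part 1 is the union bound over $t$-subsets followed by Maclaurin's inequality.

Hoeffding [11, Theorem 4] proved that $P(N\ge t)\le T_x(t)$ whenever $t\ge nx+1$. Greenberg and Mohri [12] proved that $T_x(nx)>1/4$ whenever $1/n<x<1$. If $2\le t<nx+1$, then $x>1/n$ and $t\le\lceil nx\rceil$, which contradicts $T_x(t)<1/4$. This settles $t\ge2$. For $t=1$, use $P(N\ge1)\le nx\le-\ln(1-T_x(1))$. ∎

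For $\alpha,\beta\le1$ with $\alpha+\beta>1$, define
$$\chi(\alpha,\beta)=C\big(\mathrm{Ber}(\alpha),\mathrm{Ber}(1-\beta)\big).$$
If $\alpha,\beta<1$, this is the common value of $d(\tau\|\alpha)$ and $d(\tau\|1-\beta)$ at the point $\tau\in(1-\beta,\alpha)$ where they agree. On the boundary, $\chi(1,\beta)=-\ln(1-\beta)$.

**Lemma 3.** *The function $\chi$ is symmetric and strictly increasing in each argument. It is strictly convex on each segment on which $\alpha+\beta$ is a constant in $(1,2)$.*

*Proof.* We have $\chi=\sup_\lambda(-\ln\psi_\lambda)$, where
$$\psi_\lambda=\alpha^\lambda(1-\beta)^{1-\lambda}+(1-\alpha)^\lambda\beta^{1-\lambda}.$$
Replacing $\lambda$ by $1-\lambda$ gives symmetry. Differentiation shows that $\psi_\lambda$ is strictly decreasing in $\alpha$, because $(1-\beta)/\alpha<1<\beta/(1-\alpha)$. It is strictly concave on the stated segments, because $x\mapsto(x+c)^\lambda x^{1-\lambda}$ is strictly concave for $c>0$. When $\alpha,\beta<1$ the supremum is attained at some $\lambda\in(0,1)$, so both strict properties pass to $\chi$. Monotonicity along the boundary follows from the formula for $\chi(1,\beta)$. ∎

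## III. $\rho$-Privacy for $n$ Query Responses

Set
$$m=\lfloor1/\rho\rfloor,\qquad L=\lceil k/m\rceil\ge2,\qquad s=k-(L-1)m\in\{1,\dots,m\},$$
$$\sigma=p_0+p_m+\dots+p_{(L-1)m},\qquad \Delta_n=\pi_n(\rho)-(1-\sigma).$$
Here $1-\sigma$ is the privacy of the block scheme in [1, Theorem 6] when $\rho\le0.5$. An optimal scheme has $S=\sigma-\Delta_n$.

**Definition 2.** A *grouping* is a partition of $\mathcal Z$ into blocks of size at most $m$, with one index of largest weight in each block chosen as its *leader*. The other indices are *followers*. For a block $A$, we write $p_A,\mu_A,v_A$ for the quantities of its leader. A grouping is *optimal* if $\sum_Ap_A=\sigma$.

List the blocks of a grouping by decreasing leader weight. For $j<L$, the first $j$ blocks cannot cover $\{0,\dots,jm\}$, so the next leader has weight at least $p_{jm}$. Hence every grouping has $\sum_Ap_A\ge\sigma$. An optimal grouping has exactly $L$ blocks, and its last leader has weight $p_{k-s}$.

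For an index $i$ in a block $A$ and $0\le x\le\rho$, define the *penalty*
$$h_i(x)=H(p_iq_\rho,\ p_Aq_x),$$
and note that $h_i(\rho)=0$. Given two blocks $A,B$, choose $x_i\in[0,\rho]$ for $i\in A\cup B$, with $x_i=\rho$ at the two leaders. Put $\alpha_A=\sum_{i\in A}x_i$, $\alpha_B=\sum_{i\in B}x_i$, and
$$\Phi_n(A,B;x)=\langle p_Aq_{\alpha_A},\ p_Bq_{1-\alpha_B}\rangle-\sum_{i\in A\cup B}h_i(x_i).\tag{5}$$

Let $G_n$ be the maximum of $\sum\Phi_n(A,B;x)$ over optimal groupings, collections of disjoint pairs of blocks, and choices of $x$. The empty collection shows that $G_n\ge0$. The definition involves only binomial pmfs and fewer than $k$ real parameters, whatever the value of $n$.

**Theorem 4.** *Let $\gamma_0=((m+1)\rho-1)/m>0$. For every $n\ge1$,*
$$G_n\le\Delta_n\le\frac k2\,(1-\gamma_0^2)^{n/2}.$$
*In particular, $\lim_n\pi_n(\rho)=1-\sigma$.*

*Proof.* *Converse:* Given a scheme, join $i$ and $j$ by an edge if $\mathrm{TV}(v_i,v_j)<\gamma_0$. A tree on a set $U$ of $m+1$ vertices would give
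$$(m+1)\rho\le\Big\|\max_{i\in U}v_i\Big\|\le1+\sum_{\text{edges }ij}\mathrm{TV}(v_i,v_j)<1+m\gamma_0=(m+1)\rho.$$
So the connected components form a grouping. Apply (3) to the leaders, and Lemma 1 with $\lambda=1/2$:
$$S\ge\sigma-(1-\gamma_0^2)^{n/2}\sum_{\{A,B\}}\sqrt{p_Ap_B}.$$
The last sum is at most $k/2$.

*Achievability:* We use the same matrix for all $n$ responses. In an unpaired block, all rows are uniform on the block. For a pair $(A,B)$, the rows of $A$ are as follows, and those of $B$ are defined symmetrically.

- The leader has the row $u$ with $u(i)=x_i$ for $i\in A$ and $u(j)=(1-\alpha_A)x_j/\alpha_B$ for $j\in B$.
- A follower $i$ puts mass $\rho$ on $i$ and spreads the rest over the other symbols in proportion to $u$.

The count $N_A$ is a sufficient statistic for the two leaders, so $\langle\mu_A,\mu_B\rangle=\langle p_Aq_{\alpha_A},p_Bq_{1-\alpha_B}\rangle$. Likewise $N_i$ is sufficient for a follower $i$ and its leader, so $H(\mu_i,\mu_A)=h_i(x_i)$. Therefore
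$$\Big\|\max_{i\in A\cup B}\mu_i\Big\|\le\|\max(\mu_A,\mu_B)\|+\sum_{i\in A\cup B}h_i(x_i)=p_A+p_B-\Phi_n(A,B;x).$$
Summing over the pairs and the unpaired blocks gives $S\le\sigma-G_n$. ∎

## IV. Exact Asymptotics of $\rho$-Privacy

Let $\ell\ge s$ be the number of indices $i$ with $p_i\le p_{k-s}$. Set
$$b=\min\Big\{\ell,\Big\lfloor\frac{m+s}2\Big\rfloor\Big\},\qquad a=m+s-b,\qquad E=\chi(a\rho,b\rho).$$
Then $s\le b\le a\le m$ and $E>0$. The value $E=\infty$ occurs exactly when $\rho=1/m$ and $m$ divides $k$.

When $E<\infty$, let $\theta$ be the largest $y\in[\rho,1]$ with $d(y\|\rho)\le E$. For $i$ in a block $A$, put
$$\delta_i=\frac{\rho(1-\rho)}{\theta-\rho}\ln\frac{p_A}{p_i},\qquad\delta_A=\sum_{i\in A}\delta_i.$$
When $a\rho<1$, let $\tau\in(1-b\rho,a\rho)$ satisfy $d(\tau\|a\rho)=d(\tau\|1-b\rho)=E$, and put
$$\kappa=\frac{a\rho-\tau}{a\rho(1-a\rho)},\qquad\kappa'=\frac{\tau-(1-b\rho)}{b\rho(1-b\rho)}.$$

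**Theorem 5.** *For every $P_X$, every $f$ and every $1/k<\rho<1$,*
$$\pi_n(\rho)=1-\sigma+(1+o(1))\,G_n\qquad\text{and}\qquad\lim_n-\frac1n\ln\Delta_n=E.$$
*If $a\rho<1$, which holds in particular whenever $1/\rho$ is not an integer, then*
$$\Delta_n=(1+o(1))\max\sum_{(A,B)}\ \sum_{j=0}^n\min\Big\{p_Ae^{\kappa\delta_A}q_{a\rho}(j),\ p_Be^{\kappa'\delta_B}q_{1-b\rho}(j)\Big\}=\Theta\big(n^{-1/2}e^{-nE}\big).\tag{6}$$
*The maximum is over optimal groupings and collections of disjoint pairs of blocks with $|A|=a$ and $|B|=b$.*

*Remarks.*

(i) For $\rho>0.5$ we have $a=b=1$ and $E=d(1/2\|\rho)$, the exponent found in [1].

(ii) If the weights are distinct, the optimal grouping is unique and $(a,b)=(m,s)$. Ties among the small weights can lower the exponent.

(iii) Conditionally i.i.d. responses attain $\Delta_n$ up to a factor $1+o(1)$. If $E<\infty$, then $G_n>0$, so the block scheme is strictly suboptimal for every $n$.

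By Theorem 4, the first assertion needs only a converse. We prove the theorem in the next three subsections, deferring the case $a\rho=1$ of that converse to the Appendix.

### A. The closest pair of blocks

**Lemma 6.**

1. *Some optimal grouping has two blocks of sizes $a$ and $b$.*
2. *Let $A,B$ be distinct blocks of an optimal grouping. Let $u,v$ be pmfs with $u\ge\rho$ on $A$ and $v\ge\rho$ on $B$. Then $C(u,v)\ge E$. If $C(u,v)=E<\infty$, then the two sizes are $a$ and $b$, and $u(B)=1-|A|\rho$, $v(A)=1-|B|\rho$.*

*Proof.* For part 1, cut $\mathcal Z$ into consecutive blocks of sizes $m,\dots,m,a,b$. The last leader has weight $p_{k-b}$, which equals $p_{k-s}$ because $s\le b\le\ell$.

For part 2, let the sizes be $a'\ge b'$. Any two blocks have total size at least $k-(L-2)m=m+s$, so $a'\ge\lceil(m+s)/2\rceil$. The last block has size at most $\ell$, so every other block has size at least $m+s-\ell$. Hence $a'\ge a$. By data processing and Lemma 3,
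$$C(u,v)\ge\chi\big(u(A),1-v(A)\big)\ge\chi(|A|\rho,|B|\rho)\ge\chi\big(a'\rho,(m+s-a')\rho\big)\ge E.$$
If $C(u,v)=E<\infty$, the strictness in Lemma 3 forces $v(A)=1-|B|\rho$ and $(a',b')=(a,b)$. Exchanging $A$ and $B$ gives the value of $u(B)$. ∎

Suppose $E<\infty$. Take the pair in part 1 with all $x_i=\rho$, and keep one term of the overlap: $j=\lfloor n\tau\rfloor$, or $j=n$ if $a\rho=1$. This gives
$$G_n\ge e^{-nE+o(n)}.\tag{7}$$

### B. Structure of optimal schemes

Choose an optimal scheme for each $n$. It suffices to show that every subsequence has a further subsequence along which the claimed upper bounds hold. So we may assume that $v_i\to v_i^*$ for all $i$.

Put $i$ and $j$ in the same block if $v_i^*=v_j^*$, and choose leaders. A block's limit row is at least $\rho$ on each member of the block, so this is a grouping. Define
$$M=\max_A\mu_A,\qquad\Omega=\sum_{\{A,B\}}\langle\mu_A,\mu_B\rangle,\qquad\Omega'=\sum_{\substack{i<j\text{ in}\\\text{different blocks}}}\langle\mu_i,\mu_j\rangle.$$
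Then $\Omega\le\Omega'$, and $\Omega'\to0$ by Lemma 1.

Apply (3) first to the measures $\mu_B$, and then to the measures $\max_{j\in B}\mu_j$. For any $i$ in a block $A$, we get
$$S\ge\sum_Bp_B-\Omega+H(\mu_i,M),\qquad S\ge\sum_Bp_B-\Omega'+H(\mu_i,\mu_A).$$
Since $S=\sigma-\Delta_n\le\sigma$, the grouping is optimal, and
$$\Delta_n+H(\mu_i,M)\le\Omega,\qquad H(\mu_i,\mu_A)\le\Omega'.\tag{8}$$

Lemmas 1 and 6 and lower semicontinuity now give $\liminf_n-\frac1n\ln\Omega'\ge E$. With (7) and (8), this proves that the exponent of $\Delta_n$ is $E$, including when $E=\infty$.

We next bound overlaps more precisely. Let $\alpha\le v_A(A)$ and $\beta\le v_B(B)$, with $\alpha\to|A|\rho$ and $\beta\to|B|\rho$. The binomial overlap $\omega=\langle p_Aq_\alpha,p_Bq_{1-\beta}\rangle$ is exponentially small. As the likelihood ratio is monotone, $\omega=p_AT_{1-\alpha}(n+1-t)+p_BT_{1-\beta}(t)$ for some integer $t$. With $D=\{N_A\ge t\}$, Lemma 2 gives
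$$\langle\mu_A,\mu_B\rangle\le\mu_A(D^c)+\mu_B(D)\le\omega+O(\omega^2).\tag{9}$$

For $i\in A$, set
$$x_i=\min\{\rho,v_A(i)\},\qquad\alpha_A=\sum_{i\in A}x_i.$$
Then $x_i\to\rho$. Write $\omega_{AB}$ for $\omega$ with $(\alpha,\beta)=(\alpha_A,\alpha_B)$.

For the rest of this section let $E<\infty$. Call a quantity *negligible* if it is $O(e^{-n(E+c)})$ for some $c>0$. By (7), a negligible quantity is $o(G_n)$.

Call a pair of blocks *tight* if $C(v_A^*,v_B^*)=E$. Tight pairs are disjoint. Indeed, if $|A|\rho<1$ and $\{A,B\}$ is tight, then by Lemma 6 all the mass of $v_A^*$ outside $A$ lies in $B$ and is positive, so $A$ determines $B$. This settles the case $a\rho<1$. If $a\rho=1$, a tight pair has sizes $m$ and $s<m$. All other blocks then have size $m$, so every tight pair contains the block of size $s$, and there is at most one.

Pairs that are not tight have negligible overlap, by Lemma 1. Also $\omega_{AB}\le e^{-nE+o(n)}$, so $\omega_{AB}^2$ is negligible. Thus
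$$\Delta_n\le\Omega\le\sum_{\{A,B\}\text{ tight}}\omega_{AB}+\text{negligible}.\tag{10}$$

The next lemma shows how far $x_i$ can fall below $\rho$.

**Lemma 7.** *Let $i$ lie in a block $A$.*

1. *For any grouping and fixed $\eta>0$, the penalty $h_i(x)$ is negligible, uniformly over $0\le n(\rho-x)\le(\delta_i-\eta)^+$.*
2. *For the optimal schemes above, $n(\rho-x_i)\le\delta_i+o(1)$. If $p_i=p_A$, then $\rho-x_i\le e^{-nE+o(n)}$.*

*Proof.* For part 1, we may assume $\delta_i>\eta$. By (4), there is $c>0$ such that, for large $n$, the inequality $p_iq_\rho(j)>p_Aq_x(j)$ requires $j\ge n(\theta+c)$. If $\theta=1$, there is no such $j$. If $\theta<1$, then $d(\theta\|\rho)=E$ and $T_\rho(n(\theta+c))$ is negligible.

For part 2, suppose that $n(\rho-x_i)\ge\delta'>\delta_i$ infinitely often. Choose $\theta'\in(\rho,\theta)$ with $\delta'(\theta'-\rho)>\delta_i(\theta-\rho)$, and let $t=\lceil n\theta'\rceil$. By Lemma 2 and (4), for some $c>0$,
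$$\mu_A(N_i\ge t)\le p_AT_{\rho-\delta'/n}(t)\le(1-c)\,p_iT_\rho(t).$$
Recoverability gives $\mu_i(N_i\ge t)\ge p_iT_\rho(t)$. By (8),
$$\Omega'\ge c\,p_iT_\rho(t)=e^{-nd(\theta'\|\rho)+o(n)}.$$
This is impossible, since $d(\theta'\|\rho)<E$.

If $p_i=p_A$, integrate $N_i/n$ against $\mu_i-\mu_A$ to get $p_A(\rho-v_A(i))\le H(\mu_i,\mu_A)\le\Omega'$. ∎

### C. Realm $a\rho<1$

Let $F_n$ denote the maximum in (6). The terms of each inner sum decay geometrically away from $j=n\tau+O(1)$. Stirling's formula then gives $F_n=\Theta(n^{-1/2}e^{-nE})$.

Let $y,y'\ge0$ be bounded. In the two overlaps below, the terms with $|j/n-\tau|>\eta$ are negligible for each fixed $\eta>0$. Hence (4) gives
$$\langle p_Aq_{a\rho-y/n},\ p_Bq_{1-b\rho+y'/n}\rangle=(1+o(1))\,\langle p_Ae^{\kappa y}q_{a\rho},\ p_Be^{\kappa'y'}q_{1-b\rho}\rangle.\tag{11}$$

For a tight pair, Lemma 7 shows that $\omega_{AB}$ has this form with $y\le\delta_A+o(1)$ and $y'\le\delta_B+o(1)$. Since $\kappa,\kappa'>0$, (10) yields $\Delta_n\le(1+o(1))F_n$.

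In the other direction, take the grouping and pairs that attain $F_n$, and put $x_i=\rho-(\delta_i-\eta)^+/n$ in (5). Lemma 7 and (11) give $G_n\ge(1-O(\eta)-o(1))F_n$. Letting $\eta\to0$ proves Theorem 5 in this realm. ∎

## V. Exact $\rho$-Privacy in the Realm $0.5<\rho<1$

Here $m=1$, every block is a single index, and $\sigma=\sum_ip_i$. Put
$$e_n(p,p')=\sum_{j=0}^n\binom nj\min\big\{p\,\rho^j(1-\rho)^{n-j},\ p'(1-\rho)^j\rho^{n-j}\big\}.$$
This function is symmetric, nondecreasing and supermodular, the last because each summand is. So replacing two pairs $\{0,i\},\{1,j\}$ by $\{0,1\},\{i,j\}$ cannot decrease the total. By induction, with a dummy weight $0$ added when $k$ is odd,
$$G_n=\sum_{j=0}^{\lfloor k/2\rfloor-1}e_n(p_{2j},p_{2j+1}).$$

**Theorem 8.** *Let $0.5<\rho<1$. If $k$ is even, then for all sufficiently large $n$,*
$$\pi_n(\rho)=1-\sum_ip_i+G_n.$$
*If $k$ is odd, then*
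$$\pi_n(\rho)=1-\sum_ip_i+G_n+(1+o(1))\,p_{k-1}\,n\rho(1-\rho)^{n-1}.$$

*Remark.* The pairing scheme of [1, Theorem 5] uses a binary symmetric channel on each pair $\{2j,2j+1\}$. For odd $k$, it sends $k-1$ to $0$ with probability $1-\rho$. Its privacy exceeds $1-\sigma$ by $G_n$ for even $k$, and by $G_n+p_{k-1}(1-\rho)^n$ for odd $k$. For large $n$ it is therefore optimal exactly when $k$ is even.

*Proof.* *Converse:* We continue with the setting of Section IV-B. The tight pairs form a matching $\mathcal M$, and by (10),
$$G_n\le\sum_{\{i,j\}\in\mathcal M}e_n(p_i,p_j)+\text{negligible}.$$
Adding a pair to $\mathcal M$, or replacing a matched index by a strictly heavier unmatched one, would raise the sum by at least $e^{-nE+o(n)}$. The sum would then exceed $G_n$. So $\mathcal M$ is perfect for even $k$. For odd $k$ it misses one index $r$, and $p_r=p_{k-1}$.

For $\{i,j\}\in\mathcal M$, let $\gamma_i=1-v_i(\{i,j\})$, and let $\gamma$ be the largest $\gamma_i$ over matched indices. By Lemma 6, $\gamma\to0$. There is an integer $t=n/2+O(1)$ with
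$$e_n(p_i,p_j)=p_iT_{1-\rho}(t)+p_jT_{1-\rho}(n+1-t).$$

Test $i$ against $j$ as follows. Replace each response outside $\{i,j\}$ by $i$ or $j$ using a fair coin, and decide $j$ if it then occurs at least $t$ times. Under $i$, the expected number of $j$'s is at most $n(1-\rho-\gamma_i/2)$. By Lemma 2, for some $c>0$ and large $n$, the error probability under $i$ is at most
$$T_{1-\rho-\gamma_i/2}(t)\le e^{-cn\gamma_i}T_{1-\rho}(t)\le(1-\gamma_i)T_{1-\rho}(t).$$
The first inequality follows from $\partial_x\ln q_x(l)=(l-nx)/(x(1-x))$. The same argument applies under $j$, so
$$\sum_{\{i,j\}\in\mathcal M}\langle\mu_i,\mu_j\rangle\le G_n-\gamma e^{-nE+o(n)}.$$

For matched $i,i'$ in different pairs, test whether at least half of the responses lie in the pair of $i$. Part 1 of Lemma 2 gives $\langle\mu_i,\mu_{i'}\rangle\le2^{n+1}\gamma^{n/2}$. Since $\gamma\to0$, the negative term above absorbs these overlaps. So the sum $\Omega_0$ of the overlaps among all matched indices satisfies
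$$\Omega_0\le G_n-\gamma e^{-nE+o(n)}.\tag{12}$$
For even $k$, this gives $\Delta_n\le\Omega_0\le G_n$, as required.

For odd $k$, using the event $\{N_r\ge t\}$ for any integer $t\ge1$,
$$\Delta_n\le\Omega_0+\Big\langle\mu_r,\max_{i\ne r}\mu_i\Big\rangle\le\Omega_0+p_r\big(1-T_\rho(t)\big)+\binom nt\gamma^t.$$
Since $2E=-\ln(4\rho(1-\rho))<d(0\|\rho)$, we can fix $\eta\in(0,\rho)$ with $d(\eta\|\rho)>2E+\eta$. If $\gamma\ge e^{-n(E+\eta)}$ and $n$ is large, then $t=\lceil\eta n\rceil$ and (12) give $\Delta_n<G_n$, which is impossible. So $\gamma<e^{-n(E+\eta)}$. Now $t=2$ and (12) give
$$\Delta_n\le G_n+p_{k-1}\big(q_\rho(0)+q_\rho(1)\big).$$

*Achievability:* For even $k$, use Theorem 4. For odd $k$, let $\varepsilon=\rho(1-\rho)^{n-1}$ and start from the pairing scheme. In row $0$, move mass $\varepsilon$ from symbol $1$ to symbol $k-1$. Let row $k-1$ put mass $\rho$ on $k-1$ and be proportional to row $0$ elsewhere.

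The overlap $\langle\mu_0,\mu_1\rangle$ falls by at most $O(n\varepsilon)\,e_n(p_0,p_1)=o(n\varepsilon)$. Meanwhile, from the term $j=1$,
$$\langle\mu_{k-1},\mu_0\rangle=\langle p_{k-1}q_\rho,p_0q_\varepsilon\rangle\ge(1-o(1))\,p_{k-1}n\varepsilon.$$
The claim follows from $S\le\|\max_{i<k-1}\mu_i\|+p_{k-1}-\langle\mu_{k-1},\mu_0\rangle$. ∎

## VI. Hardness of Computing $\rho$-Privacy Exactly

For one response, $\pi_1(\rho)=1-\max\{p_0,\rho\sum_ip_i\}$ [1, Theorem 2]. The next theorem shows why no comparable formula should be expected for all $n$.

**Theorem 9.** *Let $\rho=0.33$ and let $f$ be the identity. Given a rational pmf $P_X$, an integer $n$ in unary and a rational threshold, it is NP-hard to decide whether $\pi_n(\rho)$ is at least the threshold.*

*Proof.* We reduce from 3-PARTITION, which is NP-complete with unary input [13]. An instance consists of integers $Y$ and $y_1,\dots,y_{3r}\in(Y/4,Y/2)$ with $\sum_i y_i=rY$. The question is whether the $y_i$ can be split into $r$ parts, each with sum $Y$. All implied constants in this proof are absolute.

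*Construction.* Put
$$\varepsilon=1-3\rho=0.01,\qquad x_i=\varepsilon y_i/Y,\qquad E_0=\chi(1-\varepsilon,1-\varepsilon)=d(1/2\|\varepsilon)>1.61.$$
Since $d(\rho\|\varepsilon/4)<1.35$, there is $\theta_i\in(\rho,1/2)$ with $d(\theta_i\|x_i)=E_0$, and $\theta_i-\rho$ is bounded below by a positive absolute constant.

Let $\eta=\eta_0/Y$, where $\eta_0$ is a sufficiently small positive rational constant. Let $n=2\lceil(r/\eta)^3\rceil$ and $k=6r+6$. Then $8k^2(n+1)\le e^{n\eta^2/2}$.

Take $3(r+2)$ *heavy* indices of weight $1$, and one *light* index $i$ for each $y_i$. Choose the light weights $p_i$ and a number $\xi$ to be powers of two with
$$\tfrac14\le p_i\,e^{n(E_0+\eta-d(\theta_i\|\rho))}\le1,\qquad\tfrac14\le\xi\,e^{n(E_0+\eta)}\le1.$$
These can be computed in polynomial time. Normalizing the weights only rescales $S$. So it suffices to show that some scheme has $S\le r+2-\xi$ if and only if the partition exists.

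*From a partition to a scheme.* Split the heavy indices into triples. Pair two of them as in Theorem 4, with all parameters equal to $\rho$. Their overlap is at least $q_\varepsilon(n/2)\ge e^{-nE_0}/(n+1)$.

Assign to each other triple one part of the partition. Its three rows put mass $\rho$ on each of its own symbols and mass $x_i$ on each light $i$ in that part. Each such $i$ gets the follower row of Theorem 4.

For $j\le n\theta_i$ we have $p_iq_\rho(j)\le q_{x_i}(j)$. So the penalty of $i$ is at most $p_iT_\rho(n\theta_i)\le e^{-n(E_0+\eta)}$, and
$$S\le r+2-\frac{e^{-nE_0}}{n+1}+3re^{-n(E_0+\eta)}\le r+2-\xi.$$

*From a scheme to a partition.* Suppose $S\le r+2-\xi$. Join heavy $i,j$ if $\mathrm{TV}(v_i,v_j)\le\eta$. As in Theorem 4, the components have size at most $3$. By (3) and Lemma 1, $S$ is at least the number of components minus $k^2e^{-n\eta^2/2}$. So there are exactly $r+2$ components, all triples.

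Choose a leader in each triple $A$; then $v_A(A)\ge1-\varepsilon-6\eta$. Define $M$ and $\Omega$ from these leaders. As in (8) and Lemma 6, for every light $i$,
$$\xi+H(\mu_i,M)\le\Omega\le e^{-n(E_0-O(\eta))}.\tag{13}$$

Since $\Omega\ge\xi$, Lemma 1 gives two triples $A_0,B_0$ with $C(v_{A_0},v_{B_0})\le E_0+2\eta$. For small $\eta_0$, Lemma 3 gives $\chi(1-\varepsilon-6\eta,1-0.9\varepsilon)>E_0+2\eta$. So both $v_{A_0}(B_0)$ and $v_{B_0}(A_0)$ exceed $0.9\varepsilon$. Each of these two rows therefore has mass less than $\varepsilon/5$ on light symbols.

For light $i$, let $R=\{N_i\ge n(\theta_i-K\eta)\}$. Recoverability gives, for an absolute $c>0$,
$$\mu_i(R)\ge p_iT_\rho\big(n(\theta_i-K\eta)\big)\ge e^{-n(E_0+2\eta-c(K-1)\eta)}.$$
Choose the constant $K$ large, and then $\eta_0$ small, so that this is at least $2\Omega$. By (13), $M(R)\ge\Omega\ge\xi$. Hence some triple $A$ has $\mu_A(R)\ge e^{-n(E_0+2\eta)}$.

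By the Chernoff bound, either $v_A(i)\ge\theta_i-K\eta$ or $d(\theta_i-K\eta\,\|\,v_A(i))\le E_0+2\eta$. Now $d(\theta_i-K\eta\|x)$ is $E_0-O(\eta)$ at $x=x_i$, and has derivative below $-1$ for $x\le x_i$. In either case, then,
$$v_A(i)\ge x_i-O(\eta).$$

Assign $i$ to $A$. As $x_i>\varepsilon/4$, the triple $A$ is neither $A_0$ nor $B_0$. Each leader has mass at most $\varepsilon+6\eta$ on light symbols. So each triple receives at most four indices, and these satisfy $\sum x_i\le\varepsilon+O(\eta)$, that is, $\sum y_i\le Y+O(\eta_0)<Y+1$. The $r$ remaining triples receive a total of $rY$, so each receives exactly $Y$. ∎

## VII. Discussion

The questions of [1] about multiple responses have the following answers. Responses outside the add-noise class never help. Knowledge of $P_X$ beyond the ordering of the weights does not change the limit, although it enters the distance to the limit. The bound $\pi_n(\rho)\le\pi_1(\rho)$ is tight in the limit if and only if $\sigma=\max\{p_0,\rho\sum_ip_i\}$.

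Three limitations remain. Theorems 5 and 8 use compactness, so they give no explicit $n$ beyond which the asymptotic description applies. When $a\rho=1$, which requires $\rho\in\{1/2,\dots,1/(k-1)\}$, the leading term is stated as the maximization $G_n$ and not in the closed form (6). Finally, Theorem 9 lets $k$ and $n$ grow together, so it does not exclude exact formulas when one of them is fixed.

## Appendix: Proof of Theorem 5 in the Realm $a\rho=1$

Here $\rho=1/m$, $m\ge2$ and $(a,b)=(m,s)$. We keep the setting of Section IV-B and prove $\Delta_n\le(1+o(1))G_n$. We shall use the following consequence of Pinsker's inequality: for $\varepsilon'\to0$,
$$h_i(\rho-\varepsilon')\le\mathrm{TV}(q_\rho,q_{\rho-\varepsilon'})=O(\sqrt n\,\varepsilon').\tag{14}$$

### A. The case $s<m$

Now $E=-\ln(1-s\rho)$. By (7) and (10), there is exactly one tight pair $(A,B)$, with $|A|=m$ and $|B|=s$. Put $\varepsilon=1-\alpha_A$ and $\beta=\alpha_B$. By Lemma 7, $\varepsilon=O(1/n)$ and $\beta=s\rho-O(1/n)$. Reversing the order of summation,
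$$\omega:=\omega_{AB}=\langle p_Aq_\varepsilon,\ p_Bq_\beta\rangle.$$
Negligible terms are $o(\omega)$, and $\Delta_n\le\Omega\le(1+o(1))\omega$. It suffices to find, for each $\eta>0$, parameters $x'$ with
$$\Phi_n(A,B;x')\ge(1-O(\eta)-o(1))\,\omega.\tag{15}$$

On $B$, take $x_i'=\min\{\rho,x_i+\eta/n\}$. By Lemma 7, these penalties are negligible. The new sum $\beta'$ satisfies $q_{\beta'}\ge(1-O(\eta))q_\beta$ pointwise. On $A$, we distinguish two cases, passing to a subsequence if necessary.

*Case 1: $\varepsilon\le e^{-2nE/3}$.* Then
$$\omega\le p_B\big(q_\beta(0)+q_\beta(1)\big)+(n\varepsilon)^2=(1+o(1))\,p_Bq_\beta(1).$$
Let $\varepsilon'=p_Bq_\beta(1)/(np_A)$. Take $x'_i=\rho-\varepsilon'$ for one follower of $A$, and $x_i'=\rho$ elsewhere on $A$. The term $j=1$ of $\langle p_Aq_{\varepsilon'},p_Bq_\beta\rangle$ is $(1-o(1))p_Bq_\beta(1)$. By (14), the penalty is $o(q_\beta(1))$. This gives (15).

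*Case 2: $\varepsilon>e^{-2nE/3}$.* Let $\zeta=\sqrt{\ln n}/n$. For $i\in A$, take $x'_i=\rho$ if $p_i=p_A$, and otherwise take $\rho-x'_i=(1-\zeta)(\rho-x_i)$. By Lemma 7, $\varepsilon'=\sum_{i\in A}(\rho-x'_i)$ lies in $[(1-2\zeta)\varepsilon,\varepsilon]$.

Let $J=\lceil2nE/\ln n\rceil$. The tail $T_\varepsilon(J)\le(n\varepsilon)^J/J!$ is negligible. For $j\le J$,
$$q_{\varepsilon'}(j)\ge(1-2\zeta)^Jq_\varepsilon(j)=(1-o(1))\,q_\varepsilon(j).$$
So (15) follows once we show that $h_i(x'_i)=o(\omega)$ for each $i\in A$ with $p_i<p_A$.

Suppose $h_i(x'_i)>0$. Let $t$ be the least $j$ at which
$$g(j)=\frac{p_Aq_{x'_i}(j)}{p_iq_\rho(j)}$$
is below $1$. By (4), the product of the bounded quantities $n(\rho-x'_i)$ and $t/n-\rho$ is at least a positive constant. Hence so is each of them.

We have $g(t-1)\ge1$ and $g(j+1)/g(j)=1-O(1/n)$, so $1-g(j)=O((j-t+1)/n)$ for $j\ge t$. Since $q_\rho(j)$ decays geometrically for $j\ge t$,
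$$h_i(x'_i)=O\big(T_\rho(t)/n\big).\tag{16}$$

It remains to bound $T_\rho(t)$. Below, $c$ denotes positive constants. For $j\ge t$,
$$\ln\frac{q_{x'_i}(j)}{q_{x_i}(j)}=\int_{x_i}^{x'_i}\frac{j-ny}{y(1-y)}\,dy\ge c\zeta.$$
With $R=\{N_i\ge t\}$, Lemma 2 therefore gives
$$\mu_A(R)\le p_AT_{x_i}(t)\le e^{-c\zeta}p_iT_\rho(t).$$

Let $D=\{N_A\ge t'\}$ be the event in (9), so that $\mu_A(D^c)+\mu_B(D)=O(\omega)$. Since $v_B(A)\to1-s\rho>0$ and $\mu_B(D)\to0$, we have $t'\ge cn$. Any other block $A'$ has size $m$, so $v_{A'}(A)\to0$, and $\mu_{A'}(D)$ is negligible by part 1 of Lemma 2. By (8), $\mu_i(D^c)\le\mu_A(D^c)+\Omega'$, which is exponentially small.

Let $Z_1,\dots,Z_n$ denote the responses. Both $R$ and $D$ are increasing in the variables $\mathbf 1\{Z_l\in A\}+\mathbf 1\{Z_l=i\}$, which are independent under $\mu_i/p_i$. Increasing events of independent variables are nonnegatively correlated (Harris's inequality; see [14]). So
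$$\mu_i(R\cap D)\ge(1-e^{-cn})\,p_iT_\rho(t).$$
By (8) again,
$$\Omega\ge\mu_i(R\cap D)-\mu_A(R)-\sum_{A'\ne A}\mu_{A'}(D)\ge c\,\zeta\,T_\rho(t)-O(\omega).$$
Thus $T_\rho(t)=O(\omega/\zeta)$. Now (16) gives $h_i(x'_i)=O(\omega/\sqrt{\ln n})$, which proves (15).

### B. The case $s=m$

Now $E=\infty$ and all blocks have size $m$. The quantity $\Omega$ decays faster than every exponential, so $e^{O(n)}\Omega^2=o(\Omega)$.

For $i\in A$, put $x_i^0=\rho\,(p_i/p_A)^{1/n}$. Then $h_i(x_i^0)=0$, because $q_\rho/q_{x_i^0}$ is largest at $j=n$. Put
$$\varepsilon_A^0=1-\sum_{i\in A}x_i^0,\qquad\varepsilon_A=1-\alpha_A\ge v_A(A^c).$$
Call $A$ *flat* if all its weights are equal. Then $\varepsilon_A^0=0$ for a flat block, and $\varepsilon_A^0=\Theta(1/n)$ otherwise.

Let $z=(i,\dots,i)$ with $i\in A$. By (8), $M(z)\ge p_i\rho^n-\Omega$. For $B\ne A$, we have $\mu_B(z)\le v_B(i)^n=o(\rho^n)$. So for large $n$, $M(z)=\mu_A(z)\le p_Av_A(i)^n$. It follows that
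$$\varepsilon_A\le\varepsilon_A^0+e^{O(n)}\Omega.\tag{17}$$

If $B$ is flat, the event $\{N_B\ge n-1\}$ and part 1 of Lemma 2 give
$$\langle\mu_A,\mu_B\rangle\le p_An\,v_A(B)^{n-1}+(n\varepsilon_B)^2=p_An\,v_A(B)^{n-1}+o(\Omega).\tag{18}$$
If $A$ is flat too, the whole right side is $o(\Omega)$.

*Case 1: some optimal grouping has two blocks that are not flat.* Using $x^0$ and the term $j=\lfloor n/2\rfloor$ gives $G_n\ge e^{-O(n)}n^{-n/2}$. So by (17) and (18), the pairs containing a flat block contribute $o(G_n)+o(\Omega)$ to $\Omega$.

Let $A,B$ both be non-flat, and put $\omega^0_{AB}=\Phi_n(A,B;x^0)\le G_n$. Apply (9) with $1-\alpha$ and $1-\beta$ equal to the upper bounds in (17). This gives
$$\langle\mu_A,\mu_B\rangle\le(1+o(1))\,\omega^0_{AB}.$$

Define $\lambda$ and $w$ by $(\varepsilon_A^0)^\lambda=(\varepsilon_B^0)^{1-\lambda}=w$. Then $\lambda=1/2+O(1/\ln n)$ and $w=\Theta(n^{-1/2})$. The term $j=\lfloor\lambda n\rfloor$ of $\omega^0_{AB}=\langle p_Aq_{\varepsilon^0_A},p_Bq_{1-\varepsilon^0_B}\rangle$ shows that $\omega^0_{AB}\ge(2w)^ne^{o(n)}$.

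Hölder's inequality on $B$, on $A$ and on the remaining symbols gives
$$\sum_lv_A(l)^\lambda v_B(l)^{1-\lambda}\le v_A(B)^\lambda+v_B(A)^{1-\lambda}+O(1/n).$$
If $v_A(B)\le\varepsilon_A/2$ or $v_B(A)\le\varepsilon_B/2$, this is at most $(1+2^{-1/2}+o(1))w$. Lemma 1 then gives $\langle\mu_A,\mu_B\rangle=o(G_n)$. The remaining pairs are disjoint, because $v_A(A^c)\le\varepsilon_A$. Hence $\Omega\le(1+o(1))G_n+o(\Omega)$, as required.

*Case 2: no optimal grouping has two blocks that are not flat.* If all blocks of our grouping are flat, then $\Omega=o(\Omega)$. So $\Omega=0$ for large $n$, and $\Delta_n=G_n=0$.

Otherwise let $A$ be the only non-flat block. Summing (18) and using (17),
$$\Omega\le(1+o(1))\,p_An\,(\varepsilon_A^0)^{n-1}.$$
Pair $A$ with any other block $B$. Use $x^0$ on $A$. On $B$, lower one follower from $\rho$ to $\rho-\varepsilon'$, where $\varepsilon'=(p_A/p_B)(\varepsilon_A^0)^{n-1}$, and keep the other parameters at $\rho$. The term $j=1$ of the overlap in (5) is $(1-o(1))\,p_An(\varepsilon_A^0)^{n-1}$. By (14), the penalty is of smaller order. So $\Delta_n\le\Omega\le(1+o(1))G_n$. ∎
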